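\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{framed}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\setlist[enumerate,1]{label={(\arabic*)}}
\setlist{itemsep=0pt,topsep=3pt}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\DS}{\mathfrak{D}}

\title{A Simple Algorithm for Fully Dynamic $s$-$t$ Edge Connectivity\\ in Subpolynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jin and Sun showed that $c$-edge connectivity queries between pairs of vertices of a fully dynamic $n$-vertex graph can be answered deterministically, with $n^{o(1)}$ worst case update and query time, for every $c=(\log n)^{o(1)}$. We give a short proof of this theorem, which also covers every $c\le(\log n)^{1/5}$.

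The algorithm keeps an expander hierarchy that does not depend on $c$, and stores a small mimicking network at each node that has few boundary edges. These networks are never repaired. When a node changes, its network is recomputed by a local search. The only result used without proof is static deterministic expander decomposition.
\end{abstract}

\section{Introduction}\label{sec:intro}

A fully dynamic graph algorithm preprocesses a graph and then serves requests one at a time, with no knowledge of later ones. In the $s$-$t$ edge connectivity problem, a positive integer $c$ is fixed in advance and the operations are:
\begin{enumerate}
\item $\mathsf{preprocess}(G)$: receive the initial graph $G$;
\item $\mathsf{insert}(u,v)$ and $\mathsf{delete}(u,v)$: add or remove the edge $(u,v)$;
\item $\mathsf{query}(s,t)$: decide whether $s$ and $t$ are $c$-edge connected, that is, whether every cut separating them has at least $c$ edges.
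\end{enumerate}
We are interested in worst case bounds, which hold for each individual operation.

For $c=1$ and $c=2$, deterministic $O(\sqrt n)$ worst case bounds go back to Frederickson~\cite{Fre85,Fre97} and Eppstein et al.~\cite{EGIN97}, and polylogarithmic amortized bounds were given by Holm et al.~\cite{HLT01}. Chuzhoy et al.~\cite{CGL20} reached deterministic $n^{o(1)}$ worst case time for $c=1$. Recently, Meierhans, Probst Gutenberg and Yeh~\cite{MPY26} obtained randomized polylogarithmic worst case time for $c\le 2$.

For general $c$, Chalermsook et al.~\cite{CDK21} introduced vertex sparsifiers that preserve cuts of size up to $c$, and used them to solve the offline problem. Jin and Sun~\cite{JS21} then solved the online problem for $c=(\log n)^{o(1)}$. Most of their long proof is devoted to repairing such a sparsifier with few changes. To our knowledge it has remained the only proof for general $c$. We give a much shorter one, for a somewhat larger range of $c$.

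\begin{theorem}\label{thm:main}
For every positive integer $c\le(\log n)^{1/5}$, there is a deterministic algorithm that preprocesses a graph with $n$ vertices and $m$ edges in $m^{1+o(1)}$ time, and then performs each edge insertion, edge deletion and $s$-$t$ $c$-edge connectivity query in $n^{o(1)}$ worst case time.
\end{theorem}

Our starting point is the expander hierarchy of Goranci, R\"acke, Saranurak and Tan~\cite{GRST21}, which approximates all cuts within a factor $n^{o(1)}$. The main observation (Section~\ref{sec:summary}) is that this crude guarantee is enough to compute small cuts \emph{exactly}, by dynamic programming over the nodes that have few boundary edges. As a result, the proof needs none of the repair sets, elimination procedure, degree reduction, dynamic spanning forests or tree contractions of~\cite{JS21}, and the threshold $c$ does not degrade as updates arrive.

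\subsection{Other related work}

\noindent\textbf{Dynamic global minimum cut\ \ }
Jin, Sun and Thorup~\cite{JST24} used the data structure of~\cite{JS21} to maintain a global minimum cut of size $(\log n)^{o(1)}$. They point out that the expander hierarchy by itself only approximates edge connectivity. El-Hayek, Henzinger and Li~\cite{EHL26} handle larger global minimum cuts, using the dynamic decomposition of~\cite{GRST21} and local cut enumeration. Pairwise queries are a different problem, since an $s$-$t$ cut can be larger than the global minimum.

\medskip\noindent\textbf{Sources of the techniques\ \ }
Boundary-linked clusters, their maintenance by pruning and reclustering, and the fact that their hierarchy approximates cuts are due to~\cite{GRST21}. Sections~\ref{sec:one} and~\ref{sec:multi} are a streamlined batch version of that work. We prove it in full because we need to know which nodes change, and the worst case structure of~\cite{GRST21} only reports leaf-to-root paths. The pruning step follows the flow method of Saranurak and Wang~\cite{SW19}, implemented by push-relabel~\cite{GT88}. The passage from batches to worst case bounds is the one of Nanongkai, Saranurak and Wulff-Nilsen~\cite{NSW17}, also used in~\cite{JS21}.

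In Section~\ref{sec:summary}, keeping one cut for each partition of the terminals is the mimicking network construction of Hagerup et al.~\cite{HKNR98}. Listing unbalanced cuts by local search appears in~\cite{CDK21,JS21}. The count in Claim~\ref{claim:traces} is a standard Euler tour argument; compare~\cite{Kle00,PT07}. The dynamic program is in the spirit of recursive understanding~\cite{KT11} and of algorithms on unbreakable tree decompositions of static graphs~\cite{PSS22}.

\medskip\noindent\textbf{Organization\ \ }
Section~\ref{sec:notation} fixes notation and Section~\ref{sec:overview} outlines the proof. Section~\ref{sec:summary} computes small cuts from a hierarchy. Sections~\ref{sec:one} and~\ref{sec:multi} update one level and the whole hierarchy under a batch of updates. Section~\ref{sec:fully} proves Theorem~\ref{thm:main}.

\section{Notations}\label{sec:notation}

The dynamic graph is $G$, and $n$ is assumed to be large. All graphs are undirected and have no loops and at most $n^2$ edges. Parallel edges are allowed. For disjoint vertex sets $A$ and $A'$, let $E(A,A')$ be the set of edges between them. Let $\partial(X)$ be the set of edges with exactly one endpoint in $X$, and call $|\partial(X)|$ the \emph{degree} of the set $X$. For $A\subseteq X$, write
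\[
\delta_X(A)=|E(A,X\setminus A)|
\]
for the size of the cut that $A$ defines inside $X$. For a function $f$ on vertices, $f(A)=\sum_{v\in A}f(v)$.

A \emph{batch} is a sequence of edge insertions and deletions. Graphs are stored as adjacency lists of their non-isolated vertices, and tables are stored as balanced search trees. Every factor written $n^{o(1)}$ in Sections~\ref{sec:notation}--\ref{sec:batch} is at most $n^{O(1/\log\log n)}$.

\medskip\noindent\textbf{Expander decomposition\ \ }
We use the deterministic decomposition of Chuzhoy et al.~\cite{CGL20}, in the vertex-weighted form given by Li and Saranurak.

\begin{theorem}[Corollary 2.5 of~\cite{LS21}]\label{thm:ed}
There is an integer $\gamma=2^{O((\log\log n)^5)}$ with the following property. Given a graph $H$ with vertex set $P$, positive integer vertex weights $\mu(v)\le n^{O(1)}$, and $\kappa\ge\gamma$, a deterministic algorithm computes in $(|P|+|E(H)|)\,n^{o(1)}$ time a partition of $P$ such that
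\begin{enumerate}
\item the degrees in $H$ of the parts sum to at most $\gamma\,\mu(P)/\kappa$, and
\item $\min\{\mu(A),\mu(X\setminus A)\}\le\kappa\,\delta_X(A)$ for every part $X$ and every $A\subseteq X$.
\end{enumerate}
\end{theorem}

This is the cited corollary with $r=\lceil\log\log n\rceil$ and $\epsilon=\gamma/\kappa$, after parallel edges are merged into weighted edges.

\section{Overview of Our Technique}\label{sec:overview}

Jin and Sun decompose the graph into expanders, replace each expander by a sparsifier for its boundary vertices, and recurse on the result. Every change to a sparsifier is then an update for the next level. A sparsifier must therefore change in very few places, far fewer than a local search in the expander would visit. This requirement is the source of the difficulty, and we remove it by never recursing on a sparsifier.

\paragraph{The hierarchy}
We decompose the graph into expanders, contract each of them to a single vertex, and recurse. The result is a forest of nested vertex sets, of small depth. We use one property of it: if fewer than $c$ edges cut a node in two, then one side is covered by descendants of total degree at most $B$, where $B$ is about $2^{\sqrt{\log n}}$.

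\paragraph{Summaries}
Call a node light if its degree is at most $B$. The boundary vertices of a light node can be split by small cuts in only $B^{O(c)}$ ways. Keeping a best cut for each way gives a summary of size $B^{O(c)}$, however large the node is. To compute it, replace the maximal light nodes below by their own summaries. By the covering property, each small cut of the resulting graph has a side of size $B^{O(c)}$, so a brute force search around the boundary vertices finds all the cuts that matter. This takes $B^{O(c^2)}=n^{o(1)}$ time.

\paragraph{Updates and queries}
A batch of $k$ updates changes $kn^{o(1)}$ nodes, whose summaries we recompute. Each batch weakens the expansion by a constant factor, so we can afford $\log\log n$ batches, which is enough for worst case bounds. A query recomputes the summaries above $s$ and $t$, treating these two as boundary vertices, and reads the answer at the root.

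\section{Exact Small Cuts From a Hierarchy}\label{sec:summary}

In this section $G$ is fixed and expanders play no role. We consider rooted forests whose leaves are the non-isolated vertices of $G$. A node is identified with the set of leaves below it, although distinct nodes may have the same set. Degrees are measured in $G$.

\begin{definition}\label{def:hierarchy}
For $Q\ge1$, such a forest is a \emph{$Q$-hierarchy} if
\begin{enumerate}
\item the nodes of degree $0$ are exactly the roots, and
\item for every node $U$ and every $S\subseteq U$, one of $S$ and $U\setminus S$ is covered by proper descendants of $U$ whose degrees sum to at most $Q\cdot\delta_U(S)$.
\end{enumerate}
\end{definition}

The case $\delta_U(S)=0$ shows that every node induces a connected subgraph. In particular, the roots are the connected components of $G$ that contain an edge.

Fix a $Q$-hierarchy of depth at most $D$, with $Q$ an integer, and set
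\[
B=cQ,\qquad K=(B+2)^{2c}.
\]
A node is \emph{light} if its degree is at most $B$. The \emph{terminals} $T(U)$ of a node $U$ are the endpoints in $U$ of the edges of $\partial(U)$. During a query $(s,t)$, the vertices of $\{s,t\}\cap U$ are terminals as well. A light node thus has at most $B+2$ terminals. The \emph{trace} of $S\subseteq U$ is $S\cap T(U)$.

\begin{definition}\label{def:summary}
A \emph{summary} of a light node $U$ is a partition of $U$ into \emph{classes} such that
\begin{enumerate}
\item the degrees of the classes sum to at most $K$, and
\item for every $S\subseteq U$ with $\delta_U(S)<c$, some union $S'$ of classes has the same trace as $S$ and satisfies $\delta_U(S')\le\delta_U(S)$.
\end{enumerate}
\end{definition}

We do not store the vertex sets of the classes. We store the edge list $\partial(Z)$ of each class $Z$, and the class of each vertex of $U$ that is a terminal or an endpoint of a listed edge. A leaf $v$, light or not, has the single class $\{v\}$, whose edge list is the adjacency list of $v$. Note that whether a partition is a summary of $U$ does not depend on the descendants of $U$.

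\begin{lemma}\label{lem:summary}
Let $U$ be a light node that is not a leaf. Given $\partial(U)$, and access to the parent pointers, the degrees of the nodes and summaries of the light proper descendants of $U$, one can compute a summary of $U$ in $K^{O(c)}D\log n$ time.
\end{lemma}

The \emph{pieces} of $U$ are the maximal proper descendants of $U$ that are light or are leaves. They partition $U$. The classes of the pieces are the \emph{blocks} of $U$, and the \emph{block graph} is obtained from $G[U]$ by contracting each block. A set $A\subseteq U$ is \emph{local} if it is a union of blocks that is connected in the block graph, the degrees of its blocks sum to at most $q=BK$, and $\delta_U(A)<c$.

\begin{framed}
\noindent\textbf{Summary Algorithm}
\begin{enumerate}
\item List all local sets that contain a terminal of $U$.
\item For each trace that occurs, keep one listed set with that trace and with the least $\delta_U$.
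\item Put two vertices of $U$ in the same class if they lie in exactly the same kept sets.
\end{enumerate}
\end{framed}

The block graph is never built. Let $y$ be a terminal of $U$, or an endpoint of an edge in the list of a block. Walking up from the leaf $y$ tells us whether $y\in U$ and, if so, which piece contains $y$. That piece stores the class of $y$: either $y$ is one of its terminals, or the edge joins two of its classes. So we can find the block of $y$ in $O(D\log n)$ time.

\begin{claim}\label{claim:list}
All local sets that contain a given block can be listed by $(q+1)^c$ searches of at most $q$ steps each.
\end{claim}
\begin{proof}
For each $J\subseteq\{1,\dots,q\}$ with $|J|<c$, run the following search. At first only the given block is reached. Step $i$ reads the next unread entry, in a fixed order, from the edge lists of the reached blocks. If $i\notin J$ and the other endpoint of this edge is in $U$, then its block becomes reached. If all entries have been read within $q$ steps, output the union of the reached blocks.

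Every output is local, because each edge from it to the rest of $U$ was skipped at a step in $J$. Conversely, let $A$ be a local set containing the given block. The search that skips exactly the edges of $E(A,U\setminus A)$ reaches exactly the blocks of $A$, ends within $q$ steps, and skips fewer than $c$ times. It is therefore one of our searches.
\end{proof}

\begin{claim}\label{claim:traces}
The sets $S\subseteq U$ with $\delta_U(S)<c$ have at most $2(B+2)^{2c-2}$ distinct traces.
\end{claim}
\begin{proof}
Walk around a spanning tree of $G[U]$, using each tree edge twice, and order the terminals by first visit. The walk crosses the cut of $S$ at most $2c-2$ times. So at most $2c-2$ pairs of consecutive terminals are separated by $S$, out of at most $B+1$ such pairs. The separated pairs and the side of the first terminal determine the trace.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:summary}]
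An edge that leaves a class either leaves $U$ or joins a kept set to the rest of $U$. By Claim~\ref{claim:traces} and $c\le B$, the degrees of the classes sum to at most
\[
B+2c\cdot2(B+2)^{2c-2}\le5B(B+2)^{2c-2}\le K.
\]
By Claim~\ref{claim:list}, Steps (1) and (2) take $K^{O(c)}D\log n$ time. Within the same bound we can list the edges just counted, and find the classes of their endpoints and of the terminals by testing which kept sets contain their blocks.

It remains to verify condition (2) of Definition~\ref{def:summary}. Let $S\subseteq U$ have $\delta_U(S)<c$.

\emph{We may assume that $S$ is a union of blocks.} For each piece $W$ that is not a leaf, we have $\delta_W(S\cap W)<c$. Use the summary of $W$ to replace $S\cap W$ by a union of classes that contains the same terminals of $W$ and has no larger $\delta_W$. The terminals of $U$, and the endpoints of edges between pieces, are terminals of their pieces, so they do not change sides. Hence the trace of $S$ is preserved and $\delta_U(S)$ does not grow.

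\emph{We may assume that the blocks of $S$ have total degree at most $q$.} Condition (2) holds for $S$ if and only if it holds for $U\setminus S$. So by Definition~\ref{def:hierarchy} we may assume that $S$ is covered by proper descendants of $U$ of total degree at most $B$. Each of them has positive degree, so there are at most $B$. Each is light, so it lies in a light piece. Thus $S$ lies in at most $B$ light pieces, and the blocks of each have total degree at most $K$.

Now let $S_1,\dots,S_r$ be the connected components of $S$ in the block graph that contain a terminal of $U$. They are local sets, and $\sum_i\delta_U(S_i)\le\delta_U(S)$. Let $R_i$ be the kept set with the same trace as $S_i$. Then $S'=\bigcup_iR_i$ is a union of classes, it has the same trace as $S$, and
\[
\delta_U(S')\le\sum_i\delta_U(R_i)\le\sum_i\delta_U(S_i)\le\delta_U(S).\qedhere
\]
\end{proof}

\section{One-Level Update Algorithm}\label{sec:one}

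We now maintain one level of the hierarchy, on a graph $H$. Fix a positive integer $\beta=n^{o(1)}$. For a vertex set $X$ and $v\in X$, define
\[
\mu_X(v)=\deg(v)+\beta\cdot\bigl|\{\text{edges from $v$ that leave $X$}\}\bigr|,\qquad w(X)=\mu_X(X).
\]
Thus $w(X)\ge\beta|\partial(X)|$, and $w(X\cup X')\le w(X)+w(X')$ for disjoint $X$ and $X'$.

\begin{definition}\label{def:linked}
Let $\sigma$ assign non-negative integers to the vertices of $X$. We say that $X$ is \emph{$\kappa$-linked with defect $\sigma$} if, of any two disjoint subsets of $X$, at least one set $A$ satisfies
\begin{equation}\label{eq:linked}
\mu_X(A)\le\kappa\,\delta_X(A)+\sigma(A).
\end{equation}
If $\sigma=0$, we say that $X$ is \emph{$\kappa$-linked}. A \emph{$\kappa$-clustering} of $H$ is a partition $\calP$ of the non-isolated vertices into $\kappa$-linked \emph{clusters}. The graph $H/\calP$ has the clusters as its vertices and the intercluster edges as its edges.
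\end{definition}

Each cluster has a name, which it keeps when it loses vertices, and it disappears when it becomes empty. Each vertex stores its degree, its cluster and its number of intercluster edges, so the weights can be looked up. Let $\kappa_0=84\beta\gamma$. The goal of this section is the following lemma.

\begin{lemma}\label{lem:one}
Let $\calP$ be a $\kappa$-clustering of $H$, for an integer $\kappa$ with $\kappa_0\le\kappa=n^{o(1)}$, and let a batch of $k$ updates turn $H$ into $H'$. In $kn^{o(1)}$ time one can update $\calP$ to a $7\kappa$-clustering $\calP'$ of $H'$, and output a batch of at most $121\kappa k/\beta$ updates that turns $H/\calP$ into $H'/\calP'$. No old cluster gains a vertex. If $H$ has no edges, then $H'/\calP'$ has at most $4|E(H')|/\beta$ edges.
\end{lemma}

\subsection{Removing a defect}

\begin{lemma}\label{lem:prune}
Let $X$ be a set of non-isolated vertices that is $\kappa$-linked with defect $\sigma$, for an integer $\kappa\ge\beta$. Given the nonzero values of $\sigma$ and access to $X$ and $\mu_X$, one can find in $\sigma(X)(\kappa\log n)^{O(1)}$ time a set $P\subseteq X$ such that $X\setminus P$ is $7\kappa$-linked and $w(P)\le6\sigma(X)$.
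\end{lemma}

Write $\mu=\mu_X$. We route tokens in $H[X]$, recording their movement as a flow of at most $2\kappa$ on each edge. A vertex $v$ can absorb $\mu(v)$ tokens, and is \emph{full} once it has done so. An \emph{arc} is an edge of $H[X\setminus P]$ with a direction, and it is \emph{open} if the net flow in that direction is less than $2\kappa$. Each vertex has a label $\ell(v)$. Choose $h=O(\kappa\log n)$ with $(1+\frac1{8\kappa})^h>\mu(X)$.

\begin{framed}
\noindent\textbf{Pruning Algorithm}

\smallskip\noindent Start with $P=\emptyset$, zero flow, zero labels, and $2\sigma(v)$ tokens waiting at each vertex $v$. While some token waits outside $P$, pick one and repeat the following, with $v$ its current position, until it is absorbed or $v\in P$.
\begin{enumerate}
\item If $v$ is not full, it absorbs the token.
\item Otherwise, if an open arc $(v,u)$ has $\ell(u)<\ell(v)$, send one unit of flow along it and move the token to $u$.
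\item Otherwise, increase $\ell(v)$ by one. If now $\ell(v)=h$, do the following.
\begin{enumerate}
\item Let $Y=\{v\}$. While more than $\mu(Y)/(8\kappa)$ open arcs leave $Y$, add the heads of all these arcs to $Y$.
\item Raise the flow on each open arc leaving $Y$ to $2\kappa$, creating one token at its head for each unit added. Add $Y$ to $P$.
\end{enumerate}
\end{enumerate}
\end{framed}

\begin{proof}[Proof of Lemma~\ref{lem:prune}]
The following invariants are immediate from the steps.
\begin{itemize}
\item Every vertex with a positive label is full, and every open arc $(v,u)$ has $\ell(v)\le\ell(u)+1$.
\item Every edge from $P$ to $X\setminus P$ carries $2\kappa$ units out of $P$.
\item For $v\notin P$, the number of tokens waiting or absorbed at $v$ is $2\sigma(v)$ plus the net flow into $v$.
\end{itemize}

\emph{Number of tokens.} Since $\mu\ge\deg$, each round of Step (3a) multiplies $\mu(Y)$ by more than $1+\frac1{8\kappa}$. So there are fewer than $h$ rounds. By the first invariant, every vertex of $Y$ then has a positive label and is full. Step (3b) creates at most $4\kappa\cdot\mu(Y)/(8\kappa)=\mu(Y)/2$ tokens. Hence, at any time, the number $N$ of tokens created so far, including the initial ones, satisfies $\mu(P)\le N\le2\sigma(X)+\mu(P)/2$. It follows that
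\[
\mu(P)\le N\le4\sigma(X).
\]

\emph{Running time.} Only full vertices are relabeled, and their degrees sum to at most $N$, so there are at most $hN$ relabelings. While we follow a token, the label of its position falls with each move and rises by one with each relabeling. So there are at most $2hN$ moves in all. An arc $(v,u)$ that fails the test in Step (2) keeps failing until $\ell(v)$ rises, because labels never fall and a closed arc $(v,u)$ can reopen only when $\ell(u)>\ell(v)$. Thus we scan the adjacency list of a full vertex once for each of its labels, which takes $O(hN)$ steps in total. Steps (3a) and (3b) only scan vertices that join $P$.

\emph{Correctness.} At the end, no token waits in $X'=X\setminus P$. Sum the last invariant over a set $A\subseteq X'$. The net flow from $A$ to $X'\setminus A$ is at most $2\kappa\,\delta_{X'}(A)$, so
\begin{equation}\label{eq:flow}
2\sigma(A)+2\kappa|E(A,P)|-2\kappa\,\delta_{X'}(A)\le(\text{number of tokens absorbed in }A)\le\mu(A).
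\end{equation}
For $A=X'$, the first inequality gives $2\kappa|E(X',P)|\le N$. Therefore $w(P)=\mu(P)+\beta|E(X',P)|\le\frac32N\le6\sigma(X)$.

Of any two disjoint subsets of $X'$, one set $A$ satisfies~\eqref{eq:linked}. For this set, \eqref{eq:flow} gives
\[
\mu(A)\le\kappa\,\delta_{X'}(A)+\kappa|E(A,P)|+\sigma(A)\le2\kappa\,\delta_{X'}(A)+\mu(A)/2.
\]
So $\mu(A)\le4\kappa\,\delta_{X'}(A)$, and then~\eqref{eq:flow} gives $|E(A,P)|\le3\delta_{X'}(A)$. Hence $\mu_{X'}(A)=\mu(A)+\beta|E(A,P)|\le7\kappa\,\delta_{X'}(A)$.
\end{proof}

\subsection{Clustering and update algorithm}

The same lemma turns an ordinary expander decomposition into a linked one.

\begin{lemma}\label{lem:cluster}
Any set $P$ of non-isolated vertices can be partitioned, in $w(P)n^{o(1)}$ time, into $\kappa_0$-linked sets whose degrees sum to at most $4w(P)/\beta$.
\end{lemma}
\begin{proof}
Apply Theorem~\ref{thm:ed} to $H[P]$ with weights $\mu_P$ and $\kappa=12\beta\gamma$. For a vertex $v$ in a part $X$, let $\sigma(v)=\beta|E(\{v\},P\setminus X)|$. Then $\mu_X=\mu_P+\sigma$ on $X$, and $\sigma(P)\le\beta\gamma\,w(P)/\kappa=w(P)/12$. Of two disjoint subsets of $X$, the one with smaller $\mu_P$ satisfies $\mu_P(A)\le\kappa\,\delta_X(A)$. So $X$ is $\kappa$-linked with defect $\sigma$.

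Lemma~\ref{lem:prune} now gives sets $P_X\subseteq X$ with $\sum_Xw(P_X)\le w(P)/2$. Output the nonempty sets $X\setminus P_X$, which are $\kappa_0$-linked. Since $\partial(X\setminus P_X)\subseteq\partial(X)\cup\partial(P_X)$, their degrees sum to at most
\[
\frac1\beta\sum_X\bigl(w(X)+w(P_X)\bigr)\le\frac1\beta\Bigl(\frac{13}{12}+\frac12\Bigr)w(P)\le\frac{2w(P)}\beta.
\]
Then recurse on $\bigcup_XP_X$, whose weight $w$ is at most $w(P)/2$. The degrees and the running times both form geometric series.
\end{proof}

\begin{framed}
\noindent\textbf{One-Level Update Algorithm}
\begin{enumerate}
\item Apply the batch, and remove from their clusters the vertices that have become isolated. Let $a(v)$ be the number of updates at $v$.
\item For each cluster $X$ with $a(X)>0$, apply Lemma~\ref{lem:prune} with $\sigma=2\kappa a$, and remove the resulting set $P_X$ from $X$.
\item Let $P$ be the union of the sets $P_X$ and the set $P_0$ of vertices that have ceased to be isolated. Partition $P$ into new clusters by Lemma~\ref{lem:cluster}.
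\end{enumerate}
\end{framed}

\begin{proof}[Proof of Lemma~\ref{lem:one}]
For a subset $A$ of an old cluster $X$, the batch raises $\mu_X(A)$ by at most $(\beta+1)a(A)\le\kappa a(A)$ and lowers $\delta_X(A)$ by at most $a(A)$. Removing isolated vertices from $X$ changes neither quantity. So after Step (1), $X$ is $\kappa$-linked with defect $2\kappa a$. Hence Step (2) is valid and $\calP'$ is a $7\kappa$-clustering. We have $w(P_X)\le12\kappa a(X)$ and $w(P_0)\le(\beta+1)a(P_0)$, and the values $a(v)$ sum to $2k$. Thus
\[
w(P)\le w(P_0)+\sum_Xw(P_X)\le24\kappa k.
\]

Each update in the batch causes at most one update of $H/\calP$. Any other edge causes an update only if it has an endpoint in some $P_X$. It is then deleted from $H/\calP$ if it was an intercluster edge. Such an edge lies in $\partial(P_X)$, so there are at most $24\kappa k/\beta$ of these deletions. It is inserted into $H'/\calP'$ if it leaves a new cluster, and by Lemma~\ref{lem:cluster} there are at most $96\kappa k/\beta$ of these insertions. The total is at most $121\kappa k/\beta$. We find these updates, and correct the stored counts, by scanning the batch and the edges at $P$. The running time follows from Lemmas~\ref{lem:prune} and~\ref{lem:cluster}.

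If $H$ has no edges, then $P$ consists of all non-isolated vertices of $H'$, so $w(P)=2|E(H')|$. The last statement follows from Lemma~\ref{lem:cluster}, as each intercluster edge leaves two clusters.
\end{proof}

\section{Multi-Level Update Algorithm}\label{sec:multi}

Our data structure consists of graphs $G^{(0)}=G$ and $G^{(i+1)}=G^{(i)}/\calP^{(i)}$, where $\calP^{(i)}$ is a clustering of $G^{(i)}$, up to the first graph that has no edges. Every edge remembers its endpoints in $G$. These graphs define a forest. The nodes at level $0$ are the non-isolated vertices of $G$, the nodes at level $i+1$ are the clusters of $\calP^{(i)}$, and the children of a cluster are its members. The edges of $G^{(i)}$ at a node $U$ of level $i$ are exactly the edges of $G$ that leave $U$. The data structure also holds a summary of every light node.

\subsection{Parameter setting}

Let $L$ be the least integer with $(\beta/4)^L>n^2$, and set
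\begin{gather*}
\beta=2^{\lceil\sqrt{\log n}\rceil},\qquad\xi=\lceil\log\log n\rceil,\qquad\kappa=7^{\xi+1}\kappa_0,\\
\rho=121\kappa/\beta,\qquad D=(\xi+1)L,\qquad Q=\kappa\rho^D.
\end{gather*}
Then $L=O(\sqrt{\log n})$ and $\rho=2^{O((\log\log n)^5)}$, because $\beta$ cancels in $\rho$. So $\kappa$, $\rho^D$ and $B=cQ$ are all $2^{O(\sqrt{\log n}\,(\log\log n)^6)}$. For $c\le(\log n)^{1/5}$ we get
\[
K^{O(c)}=B^{O(c^2)}=2^{O((\log n)^{0.9}(\log\log n)^6)}=n^{o(1)},
\]
so Lemma~\ref{lem:summary} takes $n^{o(1)}$ time. The result of this section is the following.

\begin{lemma}\label{lem:multi}
Starting from the graph with no edges, the data structure can process $\xi+1$ successive batches, taking $kn^{o(1)}$ time for a batch of $k$ updates. After each batch, the forest is a $Q$-hierarchy of depth at most $D$ and every light node has a summary.
\end{lemma}

\subsection{Covering property and update algorithm}

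\begin{claim}\label{claim:cover}
If every $\calP^{(i)}$ is a $\kappa$-clustering and the forest has depth at most $D$, then it is a $Q$-hierarchy.
\end{claim}
\begin{proof}
A node has no parent exactly when it is isolated in the graph of its level. This is condition (1) of Definition~\ref{def:hierarchy}. For condition (2), let $U$ be a node at level $d$ and let $S_0=S\subseteq U$. We round $S$ one level at a time.

Suppose that $i<d$ and that $S_i$ is a union of level-$i$ descendants of $U$. For each descendant $X$ of $U$ at level $i+1$, possibly $U$ itself, $S_i$ divides the children of $X$ into two groups. One of them, $A_X$, satisfies $\mu_X(A_X)\le\kappa\,\delta_X(A_X)$ in $G^{(i)}$. Move the nodes of every $A_X$ to the other side of the cut. The resulting set $S_{i+1}$ is a union of nodes of level $i+1$.

The terms $\delta_X(A_X)$ count distinct edges of the cut of $S_i$, so $\sum_X\mu_X(A_X)\le\kappa\,\delta_U(S_i)$. By the definition of $\mu_X$, the moved nodes have total degree at most $\kappa\,\delta_U(S_i)$, and at most $(\kappa/\beta)\delta_U(S_i)$ of their edges leave their clusters. Only the latter edges can enter the cut, so
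\[
\delta_U(S_{i+1})\le(1+\kappa/\beta)\,\delta_U(S_i)\le\rho\,\delta_U(S_i).
\]
In the end $S_d$ is $\emptyset$ or $U$. So all of $S$, or all of $U\setminus S$, has changed sides and is covered by moved nodes. Their total degree is at most $\kappa\sum_{i<d}\rho^i\delta_U(S)\le Q\,\delta_U(S)$.
\end{proof}

\begin{framed}
\noindent\textbf{Multi-Level Update Algorithm}
\begin{enumerate}
\item Give the batch to level $0$. For $i=0,1,\dots$, apply Lemma~\ref{lem:one} at level $i$ and give its output to level $i+1$, until the output is empty. A level not yet in use is a graph with no edges and no clusters.
\item In the new forest, mark the endpoints of the updated edges of $G$, the new clusters, the clusters that lost a member, and all ancestors of these nodes.
\item Recompute the summaries of the marked light nodes by Lemma~\ref{lem:summary}, lower levels first.
\end{enumerate}
\end{framed}

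\begin{proof}[Proof of Lemma~\ref{lem:multi}]
We show by induction that after $j\le\xi+1$ batches, every $\calP^{(i)}$ is a $7^j\kappa_0$-clustering and $G^{(i)}$ has no edges for $i\ge jL$. The first statement follows from Lemma~\ref{lem:one}. For the second, the graphs $G^{(i)}$ with $i\ge(j-1)L$ had no edges before batch $j$. By the last statement of Lemma~\ref{lem:one}, from level $(j-1)L$ on the number of edges now falls by a factor of at least $\beta/4$ per level. So none are left at level $jL$. Claim~\ref{claim:cover} then shows that the forest is a $Q$-hierarchy of depth at most $D$.

Level $i$ receives at most $k\rho^i\le k\rho^D$ updates, so Step (1) takes $kn^{o(1)}$ time. In particular it touches $kn^{o(1)}$ nodes, each with at most $D$ proper ancestors. Hence Steps (2) and (3) also take $kn^{o(1)}$ time.

An unmarked cluster existed before the batch and has the same children as before, all of them unmarked. By induction on the level, an unmarked node has the same vertex set as before, and no updated edge touches it. Its degree, terminals and induced subgraph are thus unchanged. If it is light, its old summary is still valid.
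\end{proof}

\section{Fully Dynamic Algorithm}\label{sec:fully}

\subsection{From batches to worst case updates}\label{sec:batch}

\begin{lemma}\label{lem:worst}
With $mn^{o(1)}$ preprocessing time and $n^{o(1)}$ worst case update time, one can provide after every update a copy of the data structure of Lemma~\ref{lem:multi} for the current graph.
\end{lemma}
\begin{proof}
We first arrange that applying a batch creates a new \emph{version} of the data structure and leaves the old version intact. The new version holds a table of the memory cells written during the batch, and a pointer to the old version. A version obtained by at most $\xi+1$ batches is read by consulting at most $\xi+1$ tables. This slows the algorithm by a factor $O(\xi\log n)$.

Let $b=\lceil n^{2/\xi}\rceil=n^{o(1)}$ and $p_j=b^{\xi-j}$ for $0\le j\le\xi$, so that $p_0\ge n^2$ and $p_\xi=1$. For each multiple $\tau$ of $p_j$, we define a version $\DS_j(\tau)$ for the graph after $\tau$ updates.
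\begin{itemize}
\item The preprocessing inserts the $m$ initial edges, as one batch, into the empty structure. The result serves as $\DS_j(0)$ for all $j$.
\item For $\tau>0$, $\DS_0(\tau)$ is built from the empty structure in the same way. Its edges are read from $\DS_0(\tau-p_0)$ and the $p_0$ updates that follow it.
\item For $\tau>0$ and $j\ge1$, let $\tau'$ be the largest multiple of $p_{j-1}$ with $\tau'\le\max\{0,\tau-p_{j-1}\}$. Then $\DS_j(\tau)$ is obtained by applying updates $\tau'+1,\dots,\tau$, as one batch, to $\DS_{j-1}(\tau')$.
\end{itemize}
Each $\DS_j(\tau)$ results from at most $j+1\le\xi+1$ batches, so Lemma~\ref{lem:multi} applies. Its last batch has at most $2bp_j$ updates, so it takes $p_jn^{o(1)}$ time to compute. Spread this work evenly over the updates $\tau,\dots,\tau+p_j-1$. With this schedule, the version it starts from is complete before update $\tau$.

For each $j$, one computation is in progress at a time, so an update costs $(\xi+1)n^{o(1)}=n^{o(1)}$ in the worst case. Since $p_\xi=1$, the version $\DS_\xi(\tau)$ is completed during update $\tau$. No version is needed for more than $O(p_0)$ updates, after which its memory can be reused.
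\end{proof}

\subsection{Query algorithm}

\begin{framed}
\noindent\textbf{Query Algorithm} for distinct vertices $s$ and $t$
\begin{enumerate}
\item If $s$ or $t$ is isolated, or if they have different roots, return $\mathsf{false}$. Otherwise let $U$ be their common root.
\item Make $s$ and $t$ terminals, and recompute the summaries of their light ancestors by Lemma~\ref{lem:summary}, lower levels first, in temporary memory.
\item Let $M$ be the graph obtained from $G[U]$ by contracting the classes of the new summary of $U$. Return $\mathsf{true}$ if $s$ and $t$ are in the same class or their classes are $c$-edge connected in $M$, and $\mathsf{false}$ otherwise.
\end{enumerate}
\end{framed}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Updates are handled by Lemma~\ref{lem:worst}, and queries are run on the version it provides. Step (1) is correct because the roots are the connected components that contain an edge. In Step (2), the nodes that contain neither $s$ nor $t$ keep their terminals, so their summaries remain valid. The root $U$ is light, and $T(U)=\{s,t\}$.

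A cut of $M$ that separates the classes of $s$ and $t$ is an $s$-$t$ cut of $G[U]$ of the same size. Conversely, if $G[U]$ has an $s$-$t$ cut with fewer than $c$ edges, then by Definition~\ref{def:summary} it has one whose sides are unions of classes. So Step (3) is correct. The query computes at most $2D$ summaries and then at most $c$ augmenting paths in $M$, which has at most $K$ edges. It therefore takes $n^{o(1)}$ time.

Finally, the preprocessing takes $mn^{O(1/\log\log n)}$ time. This is $m^{1+o(1)}$ when $m\ge n^{1/\sqrt{\log\log n}}$. For smaller $m$ it is $n^{o(1)}$, so we just store the edges and do the work as part of the first operation.
\end{proof}

\end{document}
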